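# Limit theory and sharp rates for extended mean field control with degenerate noise and controlled common noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that cooperative $N$-particle control problems, interacting through the joint empirical law of states and controls, converge to the extended mean field control problem without any ellipticity assumption. Both the idiosyncratic and the common volatility may depend on the path, on the control and on their joint law. For Lipschitz Markovian data, states in $\mathbb R^d$ and controls in $\mathbb R^q$, we obtain an algebraic rate. In the 2-Wasserstein setting its exponent is $1/\max(d+q,4)$ whenever $q\ge2$ or $d\le2$, and this is optimal. For path-dependent data we obtain a rate that is optimal up to a factor $\log\log N$.

## 1. Introduction

### Best previous results

*Qualitative convergence.* Lacker [2] proved the limit theorem for mean field control without common noise. Djete, Possamaï and Tan [3] allowed path dependence and common noise, provided that the common volatility is uncontrolled and the law of the control does not appear. Djete [1, Theorem 3.3] treated the *extended* problem, in which the law of the control does appear. He assumed uniformly elliptic idiosyncratic noise, constant common volatility and no dependence on a particle's own past. These results give no rate.

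*Rates without convexity in the measure.* The following results concern drift control, with no interaction through the controls. The first algebraic rate is in [4], and was improved in [5]. For degenerate idiosyncratic noise, Cecchin, Daudin, Jackson and Martini [6] obtained roughly $N^{-1/(d+7)}$ for constant volatility and $N^{-1/(3d+19)}$ for state-dependent volatility. Munoz [7] recently obtained the optimal rate, which is $N^{-1/d}$ for $d\ge3$, on the torus with constant nondegenerate volatility and additive common noise. He singles out degenerate noise as requiring new ideas.

Rates are also known under additional structure. Examples are extended problems under assumptions that force a unique optimizer [8], monotone games with controlled volatility [9], and problems in which all particles receive the same control [10].

### What is new

1. We remove all three restrictions of [1]. In particular, we prove the limit theorem with **controlled common noise**, a case excluded in [3] even without interaction through the controls.
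2. We give what are, to our knowledge, the first rates for continuous-time extended mean field control under Lipschitz assumptions alone. The exponent is **optimal** in the range stated in the abstract.
3. Without interaction through the controls we obtain $N^{-1/(d+2)}$ for $d\ge3$, with volatilities that may be degenerate, state-dependent and controlled. This exponent is larger than those of [6].
4. We obtain an almost optimal rate for path-dependent data.

As in [1], the coefficients are bounded and the control set is compact. We do not know whether the exponent in item 3 is optimal. For constant nondegenerate volatility, the rate in [7] is better.

### Method

Following the shadow-flow strategy of [7], we build a mean field competitor that borrows the controls of nearby particles, and then freeze the idiosyncratic noises. The estimates of [7] use heat-kernel smoothing, which is unavailable here.

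We choose the particle to imitate using kernel weights $w_i$, of the kind used by Gyöngy [11] and Djete [1]. The new ingredient is a splitting of the noise, equation (10) below. It represents the smoothed empirical measure as the conditional law of a process in which the particles' own noises have quadratic variation only of order $\sum_iw_i^2$.

## 2. Setting and results

Fix $T>0$, $2\le p<r$, $K\ge1$ and a compact metric space $U$. Let $\mathcal C=C([0,T];\mathbb R^d)$ and $\|x\|_t=\sup_{s\le t}|x_s|$. Let $\mathcal P=\mathcal P_p(\mathcal C\times U)$, with Wasserstein distance $\mathcal W_p$. We consider two choices of a seminorm $|\cdot|_t$ on $\mathcal C$ and a pseudodistance $d_t$ on $\mathcal P$.

* **(P), the path-dependent case.** Here $|x|_t=\|x\|_t$, and $d_t$ is the $\mathcal W_p$ distance between the laws of $(x_{t\wedge\cdot},u)$.
* **(M), the dependence allowed in [1].** Here $|x|_t=|x_t|$, and $d_t$ is the $\mathcal W_p$ distance between the laws of $(x_t,u)$, plus
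$$d_t^\circ(m,m')=\sup_{s\le t}\mathcal W_p(m\circ x_s^{-1},m'\circ x_s^{-1}).$$

The coefficients $c=(b,\sigma,\gamma)$ take values in $\mathbb R^d\times\mathbb R^{d\times d_1}\times\mathbb R^{d\times d_0}$, where $d_1\ge1$ and $d_0\ge0$. They are Borel and satisfy
$$|c|\le K,\qquad |c(t,x,u,m)-c(t,x',u,m')|\le K\big(|x-x'|_t+d_t(m,m')\big).\tag{1}$$
In both cases $d_t\le2\mathcal W_p$. Assumption (1) in case (M) implies (1) in case (P), with constant $2K$.

Put $\lambda=dt+\delta_T$ on $[0,T]$. The reward of a random flow $m=(m_t)$ in $\mathcal P$ is
$$\mathcal J(m)=\mathbb E\int F(t,m_t)\,\lambda(dt),$$
so $F(T,\cdot)$ is the terminal reward. We assume that $F$ is Borel, continuous in $m$, and satisfies $|F(t,m)|\le K(1+\int\|x\|_T^p\,dm)$.

**The particle problem.** Let $\mathbf X_0=(X_0^1,\dots,X_0^N)$ and the Brownian motions $W^1,\dots,W^N,B$ be independent. The coordinates of $\mathbf X_0$ may be dependent. Let $(\mathcal H_t)$ be the filtration they generate, and put $\mathcal H=\mathcal H_T$. For predictable $U$-valued controls $\alpha^i$, set
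$$dX^i_t=b^i_t\,dt+\sigma^i_t\,dW^i_t+\gamma^i_t\,dB_t,\tag{2}$$
where
$$c^i_t=c(t,X^i,\alpha^i_t,m^N_t),\qquad m^N_t=\frac1N\sum_i\delta_{(X^i_{t\wedge\cdot},\alpha^i_t)}.$$
Let $V^N=\sup_\alpha\mathcal J(m^N)$, and write $\mu^N_t=\frac1N\sum_i\delta_{X^i_t}$.

**The mean field problem.** Let $\xi\sim\nu$, $W$ and $B$ be independent. A *strong control* is a $U$-valued process $\beta$ that is predictable for their filtration. Its state and flow are given by
$$dY_t=b_t\,dt+\sigma_t\,dW_t+\gamma_t\,dB_t,\quad Y_0=\xi,\quad c_t=c(t,Y,\beta_t,m_t),\quad m_t=\mathcal L(Y_{t\wedge\cdot},\beta_t\mid B).\tag{3}$$
Let $V(\nu)=\sup_\beta\mathcal J(m)$. Both systems are well posed by Picard iteration.

A *mixed control* may also depend on a variable $\zeta$ that is independent of $(\xi,W,B)$ and known at time $0$. Its flow is defined by conditioning on $(\zeta,B)$. Conditionally on $\zeta$ it is a strong control, so its reward is at most $V(\nu)$.

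We assume $\frac1N\sum_i\mathbb E|X_0^i|^r\le K$ and $\int|x|^r\,d\nu\le K$. The law $\nu$ may depend on $N$. For $N\ge3$ put
$$e_N=\big(\mathbb E\,\mathcal W_p(\mu_0^N,\nu)^p\big)^{1/p},\qquad \Lambda_N=\frac{\log\log N}{\sqrt{\log N}},\qquad 
\omega_{N,n}=\begin{cases}N^{-1/n},&n>2p,\\ N^{-1/(2p)}(\log N)^{1/p},&n\le2p.\end{cases}$$
Constants $C$ depend only on $T,p,r,K,U$ and the dimensions.

**Theorem 1 (values).**

**(a)** In case (P), if $e_N\to0$ then $V^N-V(\nu)\to0$. Moreover, $e_N\to0$ whenever the $X_0^i$ are independent and $\nu=\frac1N\sum_i\mathcal L(X_0^i)$.

In (b)–(d), assume also that $F(t,\cdot)$ is $K$-Lipschitz for $d_t$.

**(b)** In case (M),
$$V^N-V(\nu)\le C\big(e_N+N^{-1/(d+p)}\big).$$
If in addition $U\subset\mathbb R^q$ and $r>2p$, then
$$V(\nu)-V^N\le C\big(e_N+\omega_{N,d+q}\big).$$

**(c)** In case (P), with $U\subset\mathbb R^q$, we have $|V^N-V(\nu)|\le C(e_N+\Lambda_N)$.

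**(d)** In case (M), suppose that $r>2p$ and that there is no interaction through the controls. That is, (1) holds with $d_t^\circ$ in place of $d_t$, and $F(t,m)=\int L(t,x_t,u,m)\,m(dx,du)$, where $L$ is $K$-Lipschitz in $(x_t,u)$ and, for $d_t^\circ$, in $m$. Then
$$|V^N-V(\nu)|\le C\big(e_N+N^{-1/(d+p)}+\omega_{N,d}\big).$$

Part (a) contains [1, Theorem 3.3]: take for $F$ the integrals against $m$ of the running and terminal rewards used there.

**Corollary 2 (sharpness).** Assume all the hypotheses of (b), with the $X_0^i$ i.i.d. of law $\nu$. If $q\ge p$ or $d\le p$, then
$$|V^N-V(\nu)|\le C\,\omega_{N,d+q}.$$
This order is optimal if $d+q>2p$, and optimal up to the logarithm otherwise. The rate in (c) is optimal up to the factor $\log\log N$.

These results follow from an approximation theorem that applies to all controls, optimal or not. Define
$$D(m,m')^p=\mathbb E\int d_t(m_t,m'_t)^p\,\lambda(dt).$$

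**Theorem 3 (flows).**

**(i)** For every particle control there is a mixed control, with $\zeta=(\mathbf X_0,W^1,\dots,W^N)$, such that $D(m^N,m)\le C(e_N+\Delta_N)$. Here $\Delta_N=N^{-1/(d+p)}$ in case (M) and $\Delta_N=\Lambda_N$ in case (P).

**(ii)** For every strong control there is a particle control such that $D(m^N,m)\le C(e_N+s_N)$, where $s_N\to0$ does not depend on the control or on the initial data. If $U\subset\mathbb R^q$, one can take $s_N=\Lambda_N$ in case (P), and $s_N=\omega_{N,d+q}$ in case (M) with $r>2p$.

We use two standard estimates. For $k\ge2$ let
$$\operatorname{osc}_k(x)=\max_{j<k}\ \sup_{jT/k\le s\le (j+1)T/k}|x_s-x_{jT/k}|.$$
An Itô process $X$ in $\mathbb R^d$ with coefficients bounded by $K$ satisfies
$$\mathbb E\operatorname{osc}_k(X)^p\le C\Big(\frac{\log k}{k}\Big)^{p/2},\qquad \mathbb E[X]_{1/4}^r\le C,\tag{4}$$
where $[\cdot]_{1/4}$ is the Hölder seminorm. The first estimate follows from the exponential martingale inequality and a union bound. The second follows from Kolmogorov's criterion.

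## 3. The relabelling lemma

In this section $X^1,\dots,X^N$ are arbitrary processes in $\mathbb R^n$ of the form (2). Their initial values are $\mathcal H_0$-measurable, and their coefficients $c^i$ are predictable and bounded by $\kappa\ge1$. Write $\langle x\rangle=(1+|x|^2)^{1/2}$ and assume
$$M:=\frac1N\sum_i\mathbb E\sup_t\langle X^i_t\rangle^r<\infty.$$

Add *private* variables $\xi$, $W$ and $\vartheta=(\vartheta_0,\vartheta_1,\dots)$, independent of each other and of $\mathcal H$. The $\vartheta_j$ are i.i.d. uniform on $[0,1]$. Let $P_0$ be $\mathcal H_0\vee\sigma(\xi,\vartheta_0)$-measurable, with $\mathcal L(P_0\mid\mathcal H)=\mu_0^N$.

A *label process* is a $\{1,\dots,N\}$-valued process $I$ that is predictable for $\mathcal H_t\vee\sigma(\xi,\vartheta,W_s:s\le t)$. It defines
$$P_t=P_0+\int_0^tb_s^{I_s}\,ds+\int_0^t\sigma_s^{I_s}\,dW_s+\int_0^t\gamma_s^{I_s}\,dB_s.\tag{5}$$
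Thus $P$ copies the coefficients of particle $I_t$, but uses the private Brownian motion $W$.

**Lemma 4.** For every $\varepsilon>0$ there is a label process such that
$$\mathbb E\int\sum_i\Big|\mathbb P(I_t=i\mid\mathcal H)-\frac1N\Big|\,\lambda(dt)\le\varepsilon\tag{6}$$
and
$$\mathbb E\int|P_t-X_t^{I_t}|^p\lambda(dt)+\mathbb E\sup_t\mathcal W_p\big(\mathcal L(P_t\mid\mathcal H),\mu^N_t\big)^p\le C\kappa^{2p}n^rM\,N^{-p/(n+p)}.\tag{7}$$
Here and in the proof, $C$ depends only on $p,r,T$.

**Proof.**

*Step 0: reduction.* We may assume that the initial values are bounded and that the $c^i$ are simple predictable processes with finitely many values. To see this, approximate $c^i$ in $L^r(dt\otimes\mathbb P)$ by such processes $\tilde c^i$, still bounded by $\kappa$, and project $X_0^i$ and $P_0$ onto a large ball.

For fixed $N$, the Burkholder–Davis–Gundy (BDG) inequality shows that the resulting processes converge to $X^i$ and $P$ in $L^r$ for the supremum norm. The convergence is uniform over label processes, because $|c^I-\tilde c^I|\le\sum_i|c^i-\tilde c^i|$. Condition (6) is unaffected, and the error in (7) is absorbed by increasing $C$.

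*Step 1: smoothing.* Put
$$a=r/p>1,\qquad \delta=(4an)^{a/2}N^{-1/(n+p)},\qquad \ell(x)=\delta\langle x\rangle^a.$$
Let $G(x,\cdot)$ be the density of $x+\ell(x)Z$, where $Z$ is standard Gaussian in $\mathbb R^n$. For $\mathbf x=(x_1,\dots,x_N)$ define
$$\rho(\mathbf x,y)=\frac1N\sum_iG(x_i,y),\qquad w_i(\mathbf x,y)=\frac{G(x_i,y)}{\sum_jG(x_j,y)}.$$
The $w_i$ are smooth and take values in $(0,1)$.

Take $J$ uniform on $\{1,\dots,N\}$, with $J$, $Z$ and $\mathcal H$ independent, and set
$$R_t=X_t^J+\ell(X^J_t)Z.$$
Given $\mathcal H$, the variable $R_t$ has density $\rho(\mathbf X_t,\cdot)$. Given $\mathcal H$ and $R_t$, the label $J$ has law $w(\mathbf X_t,R_t)$.

By Itô's formula, $dR=\hat b_J\,dt+\hat\sigma_J\,dW^J+\hat\gamma_J\,dB$. The coefficients $\hat c_i=(\hat b_i,\hat\sigma_i,\hat\gamma_i)$ are the following functions, evaluated at $(\mathbf x,y)=(\mathbf X_t,R_t)$:
$$\hat b_i=b^i+\frac{y-x_i}{\ell(x_i)}\Big(\nabla\ell(x_i)\cdot b^i+\tfrac12\operatorname{tr}\big[(\sigma^i\sigma^{i\top}+\gamma^i\gamma^{i\top})\nabla^2\ell(x_i)\big]\Big),$$
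$$(\hat\sigma_i,\hat\gamma_i)=\Big(\mathrm{Id}+\frac{(y-x_i)\nabla\ell(x_i)^\top}{\ell(x_i)}\Big)(\sigma^i,\gamma^i).$$
Since $|\nabla\ell|+\|\nabla^2\ell\|_{\rm op}\le C\ell/\langle x\rangle$,
$$|\hat c_i-c^i|\le C\kappa^2\frac{|y-x_i|}{\langle x_i\rangle}\le C\kappa^2\min(|y-x_i|,\,1+|y|).\tag{8}$$

*Step 2: the weights are small on average.* Let $\Psi(\mathbf x,y)=\sum_iw_i|y-x_i|^p+\sum_iw_i^2$. We claim that
$$\mathbb E\Psi(\mathbf X_t,R_t)\le C\eta,\qquad \mathbb E\|R-X^J\|_T^p\le C\eta,\qquad\text{where }\eta=n^{p/2}\delta^pM.\tag{9}$$
The second bound follows from $\mathbb E|Z|^p\le Cn^{p/2}$ and $\ell^p=\delta^p\langle\cdot\rangle^r$. It also controls the first sum in $\Psi$, whose expectation is $\mathbb E|R_t-X_t^J|^p$.

For the other sum, use $w_i\rho=G(x_i,\cdot)/N$ and $\sum_iw_i=1$:
$$\int\sum_iw_i^2\rho\,dy\le\frac{\#\{i:\ell(x_i)>1\}}N+\frac1N\int\sup_{x:\,\ell(x)\le1}G(x,y)\,dy.$$
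The first term is at most $\frac1N\sum_i\ell(x_i)^p$. For the second, suppose $\ell(x)\le1$, which forces $\delta\le1$.

* If $\langle x\rangle\ge\langle y\rangle/2$, then $G(x,y)\le\ell(x)^{-n}\le2^{an}\delta^{-n}\langle y\rangle^{-an}$.
* Otherwise $|y-x|\ge\langle y\rangle/2$. The inequality $e^{-v^2/2}\le(an)^{an/2}v^{-an}$ then gives $G(x,y)\le(4an)^{an/2}\ell(x)^{(a-1)n}\langle y\rangle^{-an}$.

In both cases
$$G(x,y)\le(4an)^{an/2}\delta^{-n}\langle y\rangle^{-an}=N^{n/(n+p)}\langle y\rangle^{-an}.$$
The unit ball has volume at most $6$ in every dimension, so $\int\langle y\rangle^{-an}dy\le6a/(a-1)$. The second term is therefore at most $CN^{-p/(n+p)}\le C\delta^p$. This proves (9).

*Step 3: construction of the labels.* Take a grid $(t_k)$ of mesh $h$ that contains the jump times of the $c^i$. Write $[t]=t_k$ for $t\in(t_k,t_{k+1}]$. We construct $I$ together with an auxiliary process $S$.

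Let $S_0=P_0+\ell(P_0)Z_0$, where $Z_0$ is a standard Gaussian generated from $\vartheta_1$. At time $t_k$, use $\vartheta_{k+2}$ to draw a label $i$ with probabilities $w_i(\mathbf X_{t_k},S_{t_k})$. On $(t_k,t_{k+1}]$ set $I_t=i$ and
$$dS_t=\hat b_i\,dt+\sqrt{1-w_i}\;\hat\sigma_i\,dW_t+\sum_jw_j\hat\sigma_j\,dW^j_t+\hat\gamma_i\,dB_t,\tag{10}$$
with all coefficients frozen at $(\mathbf X_{t_k},S_{t_k})$.

By (8), these coefficients grow at most linearly in $S$. Hence for every $v\ge2$, uniformly in $h$, we have $\mathbb E\|S\|_T^v=O(1)$ and $\mathbb E|S_t-S_s|^v=O(|t-s|^{v/2})$. The same bounds hold for $R$. We use them only to let $h\to0$ with everything else fixed.

*Step 4: the conditional law of $S$.* We claim that for each $t$ and each bounded continuous $\varphi$,
$$\mathbb E[\varphi(\mathbf X_t,S_t)\mid\mathcal H]\longrightarrow\bar\varphi(\mathbf X_t):=\int\varphi(\mathbf X_t,y)\rho(\mathbf X_t,y)\,dy\quad\text{in }L^2\text{ as }h\to0.\tag{11}$$

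This holds at $t=0$. We argue by induction over the intervals $(\tau,\tau']$ on which the $c^i$ are constant in time. Assume (11) at $\tau$. Partition the probability space into finitely many events $A\in\mathcal H_\tau$ on which the values of the $c^i$ on this interval are deterministic. Work under $\mathbb P_A=\mathbb P(\cdot\mid A)$.

Construct $S'$ from an independent copy of the private variables, and $R'$ from an independent copy $(J',Z')$ of $(J,Z)$. We compare the triples $(\mathbf X,S,S')$ and $(\mathbf X,R,R')$.

At a state $(\mathbf x,y,y')$, average the drift and covariance of each triple over its two labels, with weights $w_iw'_j$. Primes denote evaluation at $y'$, and $\bar\gamma=\sum_iw_i\hat\gamma_i$. **The two triples have the same averages:**

| Characteristic | Average for either triple |
|---|---|
| drift of $y$ | $\sum_iw_i\hat b_i$ |
| covariance of $y$ with $y$ | $\sum_iw_i(\hat\sigma_i\hat\sigma_i^\top+\hat\gamma_i\hat\gamma_i^\top)$ |
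| covariance of $y$ with $x_j$ | $w_j\hat\sigma_j\sigma^{j\top}+\bar\gamma\gamma^{j\top}$ |
| covariance of $y$ with $y'$ | $\sum_iw_iw_i'\hat\sigma_i(\hat\sigma_i')^\top+\bar\gamma(\bar\gamma')^\top$ |

For (10), the second row uses the identity $w_i(1-w_i)+w_i^2=w_i$. For $R$ and $R'$, the $\sigma$-terms in the last two rows come from the events $\{J=j\}$ and $\{J=J'\}$. The entries for $y'$ are symmetric, and those for $\mathbf X$ alone coincide. Let $\mathcal G$ be the diffusion generator with these averaged characteristics.

Given $(\mathbf X_t,R_t,R_t')$, the pair $(J,J')$ has law $w_iw'_j$. By Itô's formula, the laws $\pi_t$ of $(\mathbf X_t,R_t,R'_t)$ therefore solve
$$\pi_t(f)=\pi_\tau(f)+\int_\tau^t\pi_s(\mathcal Gf)\,ds,\qquad f\in C_c^\infty.\tag{12}$$

Now apply Itô's formula to $\Xi=(\mathbf X,S,S')$. In the derivatives of $f$, replace $\Xi_s$ by $\Xi_{[s]}$, and then average over the freshly drawn labels. This gives
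$$\mathbb E_Af(\Xi_t)=\mathbb E_Af(\Xi_\tau)+\int_\tau^t\mathbb E_A\mathcal Gf(\Xi_{[s]})\,ds+O(\sqrt h).$$
The laws of $\Xi$ are tight on path space by Step 3, so the marginals of every limit point solve (12). Their value at $\tau$ is $\pi_\tau$, by the induction hypothesis and the conditional independence of $S$ and $S'$ given $\mathcal H$.

We use the superposition principle [12, Theorem 2.5]. It states that a weakly continuous probability solution of a Fokker–Planck equation, whose drift and covariance are integrable against $\pi_t\,dt$, is the marginal flow of a solution of the associated martingale problem. Here integrability follows from the moment bounds.

The drift of $\mathcal G$ is smooth with linear growth. Its covariance is $\Sigma\Sigma^\top$, where $\Sigma$ is also smooth with linear growth: concatenate, over all label pairs $(i,j)$, the volatility matrices of $\Xi$ multiplied by $\sqrt{w_iw_j'}$. The martingale problem is therefore well posed. Consequently $\Xi_t$ converges in law to $(\mathbf X_t,R_t,R'_t)$ for every $t\in[\tau,\tau']$.

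Finally, conditional independence gives
$$\mathbb E_A\big|\mathbb E[\varphi(\mathbf X_t,S_t)\mid\mathcal H]-\bar\varphi(\mathbf X_t)\big|^2=\mathbb E_A\Big[\big(\varphi(\mathbf X_t,S_t)-\bar\varphi(\mathbf X_t)\big)\big(\varphi(\mathbf X_t,S_t')-\bar\varphi(\mathbf X_t)\big)\Big].$$
The right side converges to the same expression for $R$ and $R'$, which is zero. Summing over $A$ proves (11).

*Step 5: conclusion.* We have $\mathbb P(I_t=i\mid\mathcal H)=\mathbb E[w_i(\mathbf X_{[t]},S_{[t]})\mid\mathcal H]$. By (11) and the increment bounds, this converges in $L^1$ to $\int w_i\rho\,dy=1/N$. Dominated convergence gives (6) for small $h$.

Next compare (10) with (5). We have
$$|\sqrt{1-w_i}\,\hat\sigma_i-\sigma^i|\le|\hat\sigma_i-\sigma^i|+\kappa w_i.$$
Jensen's inequality and $p\ge2$ give
$$\Big(\sum_jw_j^2|\hat\sigma_j|^2\Big)^{p/2}\le\sum_jw_j^{1+p/2}|\hat\sigma_j|^p\le C\kappa^p\sum_jw_j^2+C\sum_jw_j|\hat\sigma_j-\sigma^j|^p.$$
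Apply BDG, use (8), and average over the label. The result is
$$\mathbb E\|S-P\|_T^p\le C\eta+C\kappa^{2p}\int_0^T\mathbb E\Psi(\mathbf X_{[t]},S_{[t]})\,dt.$$
Also $\mathbb E|S_t-X_t^{I_t}|^p\le C\,\mathbb E\Psi(\mathbf X_{[t]},S_{[t]})+O(h^{p/2})$.

By (11) and the moment bounds, $\mathbb E\Psi(\mathbf X_{[t]},S_{[t]})\to\mathbb E\Psi(\mathbf X_t,R_t)$, boundedly in $t$. Thus (9) yields
$$\limsup_{h\to0}\Big(\mathbb E\|S-P\|_T^p+\mathbb E\int|S_t-X_t^{I_t}|^p\lambda(dt)\Big)\le C\kappa^{2p}\eta.\tag{13}$$
This bounds the first term in (7).

For the second term, (11) and the higher moments show that $\mathcal W_p(\mathcal L(S_t\mid\mathcal H),\mathcal L(R_t\mid\mathcal H))\to0$ in $L^p$ for each $t$. The same holds for the supremum over $t$, because the $1/4$-Hölder seminorms of $S$ and $R$ are bounded in $L^p$ uniformly in $h$. Now compare successively the conditional laws of $P_t$, $S_t$, $R_t$ and $X^J_t$, using (13) and (9). The second term in (7) has limit superior at most $C\kappa^{2p}\eta$.

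Since $\eta\le Cn^rMN^{-p/(n+p)}$, any sufficiently small $h$ proves the lemma. ∎

## 4. Proof of Theorem 3

### 4.1 Removing auxiliary randomness

The next lemma uses the standard device of extracting randomness from a short initial piece of a Brownian path; compare [3].

**Lemma 5.** Suppose that a mixed control also depends on the private variable $\vartheta$, which is known at time $0$ and is not included in the conditioning. Let $m$ be its flow. For each $\varepsilon\in(0,T)$ there is a mixed control not using $\vartheta$ whose flow satisfies $D(m^\varepsilon,m)^p\le C\varepsilon$.

The same holds for a particle control that uses $\vartheta$, after replacing $m^N$ by a flow having the same joint law with $B$.

**Proof.** The law of $W|_{[0,\varepsilon]}$ is atomless. Hence a Borel function of this path produces a copy $\tilde\vartheta$ of $\vartheta$ together with an independent Brownian path on $[0,\varepsilon]$. Continue that path with the increments of $W$ after $\varepsilon$, and call the result $\tilde W$.

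Using $(\tilde\vartheta,\tilde W)$ in place of $(\vartheta,W)$ gives a control $\tilde\beta$ and a state $\tilde Y$ with the same flow $m$. Define $\beta^\varepsilon$ to be a constant on $[0,\varepsilon]$ and to equal $\tilde\beta$ afterwards. This control is predictable for the filtration of $(\zeta,\xi,W,B)$.

Boundedness of $c$ gives $\mathbb E\|Y^\varepsilon-\tilde Y\|_\varepsilon^p\le C\varepsilon^{p/2}$. After time $\varepsilon$ the two equations have the same control and the same noise increments. BDG and Gronwall's lemma therefore extend the bound to $[0,T]$. The different controls on $[0,\varepsilon]$ contribute at most $C\varepsilon$ to $D^p$.

For particles, apply the same argument to $W^1$. ∎

### 4.2 From particles to the mean field

Fix a particle control. Choose an optimal coupling of $\nu$ and $\mu_0^N$, measurably in $\mathbf X_0$, and use $\vartheta_0$ to realize it as $(\xi,P_0)$. Then $\mathbb E|\xi-P_0|^p=e_N^p$.

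Given a label process, define $P$ by (5) and put
$$\beta_t=\alpha_t^{I_t},\qquad m_t^P=\mathcal L(P_{t\wedge\cdot},\beta_t\mid\mathcal H).$$
We first show that the labels can be chosen so that
$$\mathbb E\int\Big(|P-X^{I_t}|_t^p+d_t(m^P_t,m^N_t)^p\Big)\lambda(dt)\le C\Delta_N^p.\tag{14}$$

The conditional law of $(X^{I_t}_{t\wedge\cdot},\beta_t)$ given $\mathcal H$ is
$$\tilde m_t=\sum_i\mathbb P(I_t=i\mid\mathcal H)\,\delta_{(X^i_{t\wedge\cdot},\alpha_t^i)}.$$
For fixed $N$, (6) and dominated convergence give
$$\mathbb E\int\mathcal W_p(\tilde m_t,m_t^N)^p\lambda(dt)\to0\qquad\text{as }\varepsilon\to0.\tag{15}$$

*Case (M).* Apply Lemma 4 with $n=d$. Its second term in (7) controls $d_t^\circ(m^P_t,m_t^N)$. Couple $(P_t,\beta_t)$ with $(X_t^{I_t},\beta_t)$. Then the first term in (7), together with (15), controls the rest of (14).

*Case (P).* For $k\ge2$, lift a path $x$ to
$$\bar x_t=(x_{t\wedge jT/k})_{0\le j\le k}\in\mathbb R^{d(k+1)}.$$
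The lifted particles are Itô processes with $\kappa=K\sqrt{k+1}$ and $M\le Ck^{r/2}$. Their noise is degenerate, which Lemma 4 allows. The process (5) associated with them is $\bar P$. Moreover,
$$\|x-x'\|_t\le|\bar x_t-\bar x'_t|+\operatorname{osc}_k(x)+\operatorname{osc}_k(x').$$

Estimate (4) applies to $P$ and to each $X^i$. By (6), as $\varepsilon\to0$,
$$\mathbb E\int\operatorname{osc}_k(X^{I_t})^p\,\lambda(dt)\to\frac{T+1}N\sum_i\mathbb E\operatorname{osc}_k(X^i)^p.$$
By (7) and (15), for small $\varepsilon$ the left side of (14) is therefore at most
$$Ck^{p+3r/2}N^{-p/(d(k+1)+p)}+C(\log k/k)^{p/2}.$$
Choose
$$k=2\vee\lfloor\theta\log N/\log\log N\rfloor\tag{16}$$
with $\theta>0$ small. For large $N$ we have $N^{-p/(d(k+1)+p)}\le(\log N)^{-p/(\theta(2d+p))}$. Both terms are then $O(\Lambda_N^p)$, which proves (14).

*The competitor.* Let $\zeta=(\mathbf X_0,W^1,\dots,W^N)$, so that $\mathcal H=\sigma(\zeta,B)$. The processes $W$ and $B$ remain Brownian when $\zeta$ is revealed at time $0$, and they are the only stochastic integrators in (5). Thus $\beta$ is a mixed control that uses $\vartheta$. Let $Y$ and $m$ be its state and flow.

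Since $d_t(m_t,m_t^P)^p\le2^p\,\mathbb E[\|Y-P\|_t^p\mid\mathcal H]$, assumption (1) gives
$$\mathbb E\big|c(t,Y,\beta_t,m_t)-c_t^{I_t}\big|^p\le C\,\mathbb E\Big[\|Y-P\|_t^p+|P-X^{I_t}|_t^p+d_t(m_t^P,m_t^N)^p\Big].$$
No regularity in $u$ is needed here, because both coefficients use the control $\beta_t$.

BDG, Gronwall's lemma and (14) yield $\mathbb E\|Y-P\|_T^p\le C(e_N^p+\Delta_N^p)$. Using (14) again gives $D(m,m^N)\le C(e_N+\Delta_N)$. Lemma 5 removes $\vartheta$ and proves (i). ∎

### 4.3 Sampling estimates

Fix a strong control with flow $m$. Let $\hat m_t$ be the empirical measure of $N$ copies of $(Y_{t\wedge\cdot},\beta_t)$ that are i.i.d. given $B$.

**Lemma 6.** We have $D(\hat m,m)\le Cs_N$, with $s_N$ as in Theorem 3(ii). If $r>2p$, then also $\mathbb E\,d_T^\circ(\hat m_T,m_T)^p\le C\omega_{N,d}^p$.

**Proof.** *The general bound.* Fix $k\ge2$ and put $A=k^{p/(r-p)}$. Quantize $(x,u)$ as follows. If $\|x\|_T\le A$, round the values $x_{jT/k}$ to $k^{-1}\mathbb Z^d$ and interpolate linearly. Otherwise replace $x$ by $0$. Send $u$ to a nearest point of a minimal $1/k$-net $U_k$ of $U$.

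By (4) and the $r$-th moment bound, the expected $p$-th power of the quantization error is at most $C(\log k/k)^{p/2}$. The quantized set has diameter at most $CA$ and cardinality $n_k\le k^{Ck}|U_k|$.

Given $B$, the empirical mass of each cell has variance at most its true mass divided by $N$. By Cauchy–Schwarz, the expected total variation error is at most $\sqrt{n_k/N}$. Hence
$$\mathbb E\,\mathcal W_p(\hat m_t,m_t)^p\le C(\log k/k)^{p/2}+CA^p\sqrt{n_k/N}.\tag{17}$$
Letting $k\to\infty$ slowly gives $s_N\to0$. If $U\subset\mathbb R^q$, the choice (16) with $\theta$ small gives $s_N=\Lambda_N$.

The variance bound also holds for independent samples with different laws, compared with their average law. This proves the assertion about $e_N$ in Theorem 1(a).

*Case (M) with $r>2p$.* Consider at most $N+1$ random vectors $Z_j$ in $\mathbb R^n$, and put $H=1+\max_j|Z_j|$. Let $\hat\mu_j$ be the empirical laws formed from $N$ independent copies of the whole family. We claim
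$$\mathbb E\max_j\mathcal W_p(\hat\mu_j,\mathcal L(Z_j))^p\le C(\mathbb EH^r)^{1/2}\omega_{N,n}^p.\tag{18}$$

Let $A_0=(-1,1]^n$ and $A_l=2^lA_0\setminus2^{l-1}A_0$. Let $\mathcal D_v$ be the dyadic partition of $A_0$ into $2^{nv}$ cubes. Fournier and Guillin [13, Lemmas 5 and 6] prove that $\mathcal W_p(\mu,\mu')^p\le C\|\mu-\mu'\|_*$, where
$$\|\chi\|_*=\sum_{l,v\ge0}2^{p(l-v)}\sum_{Q\in\mathcal D_v}|\chi(2^lQ\cap A_l)|.$$
By symmetrization, it suffices to bound $\mathbb E\max_j\Theta_j$, where $\Theta_j=\|\frac1N\sum_i\epsilon_i\delta_{Z_j^i}\|_*$ and the $\epsilon_i$ are independent signs.

Condition on the sample and put $\bar H=\frac1N\sum_iH_i^r$. We have $\hat\mu_j(A_l)\le C2^{-rl}\bar H$. Cauchy–Schwarz and $r>2p$ give
$$\mathbb E_\epsilon\Theta_j\le\sum_{l,v}2^{p(l-v)}\hat\mu_j(A_l)^{1/2}\min(1,2^{nv/2}N^{-1/2})\le C\bar H^{1/2}\omega_{N,n}^p.$$
Changing $\epsilon_i$ changes $\Theta_j$ by at most $CH_i^p/N$. The bounded differences inequality therefore gives
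$$\mathbb E_\epsilon\max_j(\Theta_j-\mathbb E_\epsilon\Theta_j)\le C(\bar H\log N/N)^{1/2}\le C\bar H^{1/2}\omega_{N,n}^p.$$
This proves (18).

Apply (18), conditionally on $B$, first to the single vector $(Y_t,\beta_t)\in\mathbb R^{d+q}$ and then to the family $(Y_{jT/N})_{0\le j\le N}$. By (4), passing from these grid times to all times costs at most $C(\log N/N)^{p/2}\le C\omega_{N,d}^p$. Since $\omega_{N,d}\le C\omega_{N,d+q}$, the lemma follows. ∎

### 4.4 From the mean field to particles

By Lemma 5, we may let the particles use auxiliary i.i.d. variables $\xi^1,\dots,\xi^N$ of law $\nu$. Choose a permutation $\varpi$ that minimizes $\sum_i|X_0^i-\xi^{\varpi(i)}|^p$. Let $(Y^i,\alpha^i)$ be the given mean field state and control, evaluated on $(\xi^{\varpi(i)},W^i,B)$.

The permutation is independent of the Brownian motions. Hence the pairs $(\xi^j,W^{\varpi^{-1}(j)})$ are i.i.d. and independent of $B$. Lemma 6 therefore applies to the empirical flow $\hat m$ of the $(Y^i,\alpha^i)$.

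Use the controls $\alpha^i$ in (2). By the choice of $\varpi$,
$$\frac1N\sum_i\mathbb E|X_0^i-Y_0^i|^p\le C(e_N^p+s_N^p).$$
Also $d_t(m_t^N,\hat m_t)^p\le\frac{2^p}N\sum_i\|X^i-Y^i\|_t^p$. Assumption (1), BDG and Gronwall's lemma give
$$\frac1N\sum_i\mathbb E\|X^i-Y^i\|_T^p+D(m^N,m)^p\le C(e_N^p+s_N^p).\tag{19}$$
This proves (ii). ∎

## 5. Proofs of Theorem 1 and Corollary 2

**Parts (b) and (c).** Here $|\mathcal J(m)-\mathcal J(m')|\le CD(m,m')$. Apply both halves of Theorem 3, and recall that a mixed control earns at most $V(\nu)$.

**Part (d).** The upper bound on $V^N-V(\nu)$ is in (b). For the other direction, repeat §4.4 with $d_t^\circ$ in place of $d_t$. By Lemma 6, (19) then holds with $s_N=\omega_{N,d}$. The particle reward is therefore within $C(e_N+\omega_{N,d})$ of
$$\mathbb E\int\frac1N\sum_iL(t,Y_t^i,\alpha_t^i,m_t)\,\lambda(dt)=\mathcal J(m).$$

**Part (a).** By Theorem 3, it suffices to show that, in case (P), $|\mathcal J(m)-\mathcal J(m')|\to0$ as $D(m,m')\to0$, uniformly over controlled flows.

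The set
$$\mathcal K_A=\Big\{m\in\mathcal P:\int(|x_0|+[x]_{1/4})^r\,dm\le A\Big\}$$
is compact, by Arzelà–Ascoli and $r>p$. By (4), every controlled flow satisfies $\mathbb P(m_t\notin\mathcal K_A)\le C/A$, and $F(t,m_t)$ is bounded in $L^{r/p}$.

Let $\psi_{t,A}$ be the modulus of continuity of $F(t,\cdot)$ on $\mathcal K_A$. Hölder's and Markov's inequalities give, for every $\varepsilon>0$,
$$|\mathcal J(m)-\mathcal J(m')|\le\int\psi_{t,A}(\varepsilon)\,\lambda(dt)+C\Big(\frac1A+\frac{D(m,m')^p}{\varepsilon^p}\Big)^{1-p/r}.$$
Let $D\to0$, then $\varepsilon\to0$ using dominated convergence, and finally $A\to\infty$. ∎

The same argument gives propagation of chaos for almost optimal controls. Suppose $e_N\to0$ and the particle controls are $o(1)$-optimal. Then the mixed controls of Theorem 3(i) are $o(1)$-optimal, and $D(m^N,m)\to0$.

**Proof of Corollary 2.** By (18), $e_N\le C\omega_{N,d}$. If $q\ge p$ or $d\le p$, then $N^{-1/(d+p)}\le\omega_{N,d+q}$. The upper bound now follows from (b).

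Three examples give the lower bounds. The first and third use a quantization obstruction, as in [5]. Below, $c_0$ denotes positive constants independent of $N$.

*The order $N^{-1/(d+q)}$.* Take $U=[0,1]^q$, $b=\gamma=0$, $\sigma=\mathrm{Id}$ and $\nu=\delta_0$. For $t<T$, let $-F(t,m)$ be the $\mathcal W_p$ distance from the law of $(x_t,u)$ to $\mathcal N(0,t\,\mathrm{Id})\otimes\mathrm{Leb}_U$. Set $F(T,\cdot)=0$.

An independent uniform control and Lemma 5 show that $V(\nu)=0$. For $t\ge T/2$ the target law has bounded density. Any $N$ balls of radius $c_0N^{-1/(d+q)}$ therefore carry at most half its mass. Hence $V^N\le-c_0N^{-1/(d+q)}$.

*The order $N^{-1/(2p)}$.* Take $c=0$ and $\nu=\frac12(\delta_0+\delta_z)$ with $|z|=1$. Use only the terminal reward $-\mathcal W_p(m\circ x_T^{-1},\nu)$. Then $V(\nu)=0$, while the central limit theorem gives
$$V^N=-\mathbb E\big|N^{-1}\mathrm{Bin}(N,\tfrac12)-\tfrac12\big|^{1/p}\le-c_0N^{-1/(2p)}.$$

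*The order $(\log N)^{-1/2}$.* Take the dynamics of the first example. Let the only reward be the terminal one, equal to minus the $\mathcal W_p$ distance from the path law to Wiener measure. Then $V(\nu)=0$.

Membership in a supremum-norm ball of radius $\varepsilon$ confines each increment of the first coordinate, over a time interval of length $\varepsilon^2$, to an interval of length $4\varepsilon$. Such a ball thus has Wiener measure at most $\mathbb P(|\mathcal N(0,1)|\le2)^{\lfloor T/\varepsilon^2\rfloor}$. For $\varepsilon=c_0(\log N)^{-1/2}$, any $N$ such balls carry at most half the mass. Hence $V^N\le-c_0(\log N)^{-1/2}$. ∎
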